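\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\proj}{\mathrm{Proj}}

\title{Kupka Points and the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a codimension 1 foliation of projective space, given by a homogeneous 1-form $\omega$. Massri, Molinuevo and Quallbrunn proved that if the coefficients of $\omega$ generate a radical ideal, then the Kupka scheme of $\omega$ is the closure of the set of Kupka points and is not empty. We prove this theorem in a few lines from Euler's formula and Hilbert's Nullstellensatz.

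Independently, we give a short proof of a stronger form of their division theorem. As an application, the unfoldings ideal and the Kupka ideal are equal whenever the singular scheme is reduced.
\end{abstract}

\section{Introduction}

In homogeneous coordinates, a \emph{codimension one foliation} of $\PP^n$, $n\geq 2$, is described by an integrable 1-form $\omega=\sum A_i\,dx_i$ whose coefficients are homogeneous polynomials of a common degree $e-1$. The ideal $J=(A_0,\ldots,A_n)$ defines the \emph{singular scheme} $\sing(\omega)$. A singular point at which $d\omega$ does not vanish is called a \emph{Kupka point}, after \cite{kupka}. The closure $\KK_{set}$ of the set of these points is the \emph{Kupka variety}. Its algebraic counterpart is the \emph{Kupka scheme} $\KK$ of \cite{mmq}, defined by the ideal $K$ of those polynomials $h$ for which $h\,d\omega$ has all its coefficients in $J$.

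\medskip

Massri, Molinuevo and Quallbrunn asked which foliations have Kupka points, and gave the following answer in \cite[Theorems 1.1 and 4.24]{mmq}.

\begin{theorem}\label{intro1}
If $J$ is radical, then $\KK=\KK_{set}\neq\emptyset$.
\end{theorem}

Their proof goes through the \emph{unfoldings ideal} $I$, which consists of the polynomials $h$ such that $h\,d\omega=\omega\wedge\eta$ for some 1-form $\eta$; see \cite{suwa,moli} for its origin. They first establish a local division theorem for $d\omega$, using $\mathcal{E}xt$ sheaves, formal coordinates and induction on the dimension. From it they deduce $\sqrt{I}=\sqrt{K}$, and they conclude from $1\notin I$.

We know of two other approaches to the existence of Kupka points. In \cite[Theorem 3.15]{mmq2} the same authors treat reduced singular schemes on more general projective varieties, by combining their division theorem with a Chern class computation. Calvo-Andrade, Corr\^ea and Fern\'andez-P\'erez \cite[Section 3]{ccf}, working under a hypothesis on the 1-jet of $\omega$, use local normal forms and the residue formula of Baum and Bott \cite{bb}. That method also applies here: a generically reduced component of codimension 2 with no Kupka point has residue zero, while the residues, weighted by degrees, add up to $e^2$.

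\bigskip

In this note we show that Theorem \ref{intro1} needs none of these tools. A non-zero coefficient of $d\omega$ has degree $e-2$, which is too small for it to lie in $J$. If $J$ is radical, this coefficient therefore fails to vanish at some zero of $J$. The complete proof is that of Theorem \ref{main}.

The idea of comparing degrees is already in \cite[Section 2]{mmq}, where it shows that $d\omega\notin\omega\wedge\Omega^1$. Our observation is that it applies just as well to the larger module $J\cdot\Omega^2$. The division theorem, whose role was to pass from one module to the other, can then be dispensed with.

\medskip

Section \ref{unfoldings} is not needed for Theorem \ref{intro1}. There we recover the results of \cite{mmq} that the new proof bypasses, and we weaken the hypothesis on $J$. The following statement is part of Theorem \ref{I=K}.

\begin{theorem}\label{intro2}
Suppose that $\sing(\omega)$ is reduced at the generic point of each of its components of codimension 2. Then $I=K$, and $\KK=\KK_{set}$ is non-empty of pure codimension 2.
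\end{theorem}

As explained above, the non-emptiness can also be obtained from the Baum--Bott formula. The equality $I=K$ was proved in \cite[Lemma 4.14 and Corollary 4.15]{mmq} for $n=2$, and for radical $J$ when the Kupka and non-Kupka schemes are disjoint.

\section{Codimension one foliations}\label{foliations}

In this section we fix the notation and write down the two identities that we will use.

\medskip

Let $n\geq2$, $e\geq 2$ and $S=\CC[x_0,\ldots,x_n]$.

\begin{definition}
We write $\omega\in\FF^1(\PP^n,e)$, and call $\omega$ a \emph{foliation}, if $\omega=\sum_{i=0}^n A_i\,dx_i$ is a non-zero 1-form whose coefficients $A_i\in S$ are homogeneous of degree $e-1$ with no common factor, and
\[
\sum_i x_iA_i=0,\qquad \omega\wedge d\omega=0.
\]
\end{definition}

The coefficients of $d\omega$ are the polynomials
\[
B_{ij}=\frac{\partial A_j}{\partial x_i}-\frac{\partial A_i}{\partial x_j},
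\]
which are homogeneous of degree $e-2$. Euler's formula gives $\sum_i x_i\,\partial A_j/\partial x_i=(e-1)A_j$, and differentiating $\sum_i x_iA_i=0$ gives $\sum_i x_i\,\partial A_i/\partial x_j=-A_j$. Hence
\begin{equation}\label{euler}
\sum_i x_iB_{ij}=e\,A_j\qquad\text{for all } j.
\end{equation}
In terms of coefficients, the condition $\omega\wedge d\omega=0$ reads
\begin{equation}\label{frobenius}
A_iB_{jk}-A_jB_{ik}+A_kB_{ij}=0\qquad\text{for all } i,j,k.
\end{equation}

\section{The singular set and the Kupka scheme}\label{kupka-section}

Here we recall from \cite{mmq} the objects that appear in Theorem \ref{intro1}, and then we prove it.

\subsection{Definitions}

Let $J$ be the ideal generated by the $A_i$, and $C$ the ideal generated by the $B_{ij}$. They define the subschemes $\sing(\omega)$ and $\sing(d\omega)$ of $\PP^n$.

\begin{definition}
A \emph{Kupka point} of $\omega$ is a point of $\PP^n$ at which every $A_i$ vanishes and some $B_{ij}$ does not. We denote by $\KK_{set}$ the closure of the set of Kupka points, with its reduced structure.
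\end{definition}

One gets the same notion by restricting $\omega$ to an affine chart, say $x_0=1$. Indeed, there $A_0=-\sum_{i\geq1}x_iA_i$, and at a singular point $B_{0j}=-\sum_{i\geq 1}x_iB_{ij}$ by \eqref{euler}.

\begin{definition}
The \emph{Kupka scheme} of $\omega$ is $\KK=\proj(S/K)$, where $K$ is the homogeneous ideal
\[
K=(J:C)=\{h\in S:\ hB_{ij}\in J\text{ for all }i,j\}.
\]
Equivalently, $K$ is the annihilator of the class of $d\omega$ in $\Omega^2_S\otimes_S S/J$.
\end{definition}

\subsection{Main result}

The only theorem we need is Hilbert's Nullstellensatz: a polynomial that vanishes on the zero set of $J$ in $\CC^{n+1}$ belongs to $\sqrt{J}$.

\begin{theorem}\label{main}
Let $\omega\in\FF^1(\PP^n,e)$ and assume that $J$ is radical. Then $\omega$ has a Kupka point, and $K$ is the ideal of $\KK_{set}$. In particular, as schemes,
\[
\KK=\KK_{set}\neq\emptyset.
\]
\end{theorem}

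\begin{proof}
By \eqref{euler}, some $B_{ij}$ is non-zero. It has degree $e-2$ and $J$ is generated in degree $e-1$, so $B_{ij}\notin J=\sqrt{J}$. By the Nullstellensatz, there is a zero $q\in\CC^{n+1}$ of $J$ with $B_{ij}(q)\neq0$.

If $e\geq3$, then $B_{ij}(0)=0$, so $q\neq0$ and $q$ defines a Kupka point. If $e=2$, then $B_{ij}$ is a non-zero constant and \eqref{frobenius} gives $J=(A_i,A_j)$. These two linear forms have a common zero in $\PP^n$, and it is a Kupka point.

Thus $\sing(\omega)$ is not empty, and by the Nullstellensatz $J$ is the ideal of its set of points. So a homogeneous polynomial $h$ lies in $K$ if and only if every $hB_{kl}$ vanishes at every singular point, that is, if and only if $h$ vanishes at every Kupka point.
\end{proof}

\begin{remark}\label{proper}
The fact that some $B_{ij}$ is not in $J$ does not depend on $J$ being radical. Hence $K\neq S$ for every foliation.
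\end{remark}

\begin{remark}
Integrability was used only for $e=2$. In that case it is needed: the contact form $x_0dx_1-x_1dx_0+x_2dx_3-x_3dx_2$ has radical $J$ and no singular point in $\PP^3$. For $e\geq3$ the theorem holds for non-integrable forms as well.
\end{remark}

\section{The unfoldings ideal}\label{unfoldings}

We now turn to the homogeneous ideal
\[
I=\{h\in S:\ h\,d\omega\in\omega\wedge\Omega^1_S\}.
\]
It satisfies $J\subseteq I\subseteq K$. The second inclusion is clear, and the first holds because \eqref{frobenius} says that $A_i\,d\omega=\omega\wedge\sum_kB_{ik}\,dx_k$. We first show that divisibility by $\omega$ can be tested on a single coefficient, and then we use this to compare $I$ with $K$.

Besides basic commutative algebra, we use the unmixedness theorem \cite[Theorem 17.6]{matsumura} in the following form. If $\OO$ is a regular ring and $(a,b)$ is an ideal of height 2, then every associated prime of $\OO/(a,b)$ has height 2.

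\subsection{Division Lemma}

Let $\OO$ be a unique factorization domain, and let $F$ be a free $\OO$-module with basis $\varepsilon_0,\ldots,\varepsilon_m$, $m\geq1$. In this subsection we consider
\[
\omega=\sum_i a_i\varepsilon_i\in F,\qquad
\theta=\sum_{i<j}\theta_{ij}\,\varepsilon_i\wedge\varepsilon_j\in{\textstyle\bigwedge^2}F,\qquad\text{with}\quad\omega\wedge\theta=0,
\]
and we write $J=(a_0,\ldots,a_m)$. Setting $\theta_{ji}=-\theta_{ij}$ and $\theta_{ii}=0$, we have
\begin{equation}\label{cycle}
a_i\theta_{jk}-a_j\theta_{ik}+a_k\theta_{ij}=0\qquad\text{for all }i,j,k.
\end{equation}

The next lemma is an explicit case of the classical description of the first non-vanishing Koszul cohomology module, see \cite[Theorem 1.6.16]{bh}. For foliations, a related use of \eqref{cycle} modulo two of the coefficients is made by Muniz in \cite[Section 2.3]{muniz}.

\begin{lemma}\label{one-coefficient}
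Suppose that $a_0\neq0$ and that $a_0,a_1$ have no common prime factor. Then $\theta\in\omega\wedge F$ if and only if $\theta_{01}\in(a_0,a_1)$.
\end{lemma}

\begin{proof}
The coefficients of $\omega\wedge\eta$ are $a_i\eta_j-a_j\eta_i$, so the condition is necessary. Conversely, let $\theta_{01}=a_0v-a_1u$. After subtracting $\omega\wedge(u\varepsilon_0+v\varepsilon_1)$ from $\theta$, we may assume that $\theta_{01}=0$. Then \eqref{cycle} gives $a_0\theta_{1k}=a_1\theta_{0k}$ for every $k$, so $\theta_{0k}=a_0\eta_k$ for some $\eta_k\in\OO$. Using \eqref{cycle} again,
\[
a_0\theta_{jk}=a_j\theta_{0k}-a_k\theta_{0j}=a_0(a_j\eta_k-a_k\eta_j).
\]
Hence $\theta=\omega\wedge\sum_k\eta_k\varepsilon_k$.
\end{proof}

\begin{theorem}\label{division}
Assume moreover that $\OO$ is a regular ring containing $\CC$, that $\omega\neq0$, and that $a_0,\ldots,a_m$ have no common prime factor. Let $I_\theta=\{h\in\OO:\ h\theta\in\omega\wedge F\}$.
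\begin{enumerate}
\item Every associated prime of $\OO/I_\theta$ has height 2.
\item Suppose that $J_\pp$ can be generated by two elements for every prime $\pp$ of height 2. If all the $\theta_{ij}$ lie in $J$, then $\theta\in\omega\wedge F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Renumber so that $a_0\neq0$. For each prime factor $f$ of $a_0$, the vectors $c\in\CC^m$ such that $f$ divides $\sum_{i\geq1}c_ia_i$ form a proper subspace. Choose $c\neq 0$ outside these finitely many subspaces. After a constant change of basis we may take $\sum_{i\geq1}c_ia_i$ as the new $a_1$, and then $a_0,a_1$ have no common prime factor. Lemma \ref{one-coefficient}, applied to $h\theta$, gives
\[
I_\theta=\big((a_0,a_1):\theta_{01}\big).
\]
So multiplication by $\theta_{01}$ embeds $\OO/I_\theta$ in $\OO/(a_0,a_1)$. The ideal $(a_0,a_1)$ either is $\OO$ or has height 2, and the unmixedness theorem gives the claim.

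(2) Let $\pp$ be a prime of height 2. By Nakayama's lemma, $J_\pp$ is generated by two of the coefficients, say $a_i\neq0$ and $a_j$. They have no common prime factor in $\OO_\pp$, since such a factor would divide all the coefficients. As $\theta_{ij}\in J_\pp$, Lemma \ref{one-coefficient} over $\OO_\pp$ gives $\theta\in\omega\wedge F_\pp$, that is, $I_\theta\not\subseteq\pp$. By (1), $\OO/I_\theta$ has no associated prime, so $1\in I_\theta$.
\end{proof}

\begin{remark}
The hypothesis on $J$ in (2) holds if $J$ is radical, because then $J_\pp$ is either $\OO_\pp$ or the maximal ideal of this regular local ring of dimension 2. Taking for $\OO$ a local ring of a smooth variety, $F=\Omega^1_\OO$ and $\theta=d\omega$, we recover \cite[Theorem 2.7]{mmq}.
\end{remark}

\subsection{Applications}

We return to a foliation $\omega$ of $\PP^n$ and take $\OO=S$, $F=\Omega^1_S$. A prime $\pp\supseteq J$ of height 2 is minimal over $J$, hence homogeneous, and it is not the irrelevant ideal because $n\geq 2$. These primes are therefore the generic points of the components of codimension 2 of $\sing(\omega)$. The scheme $\sing(\omega)$ is reduced at such a point exactly when $J_\pp=\pp S_\pp$.

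\begin{theorem}\label{I=K}
Let $\omega\in\FF^1(\PP^n,e)$.
\begin{enumerate}
\item If $J_\pp$ is generated by two elements for every prime $\pp\supseteq J$ of height 2, then $I=K$.
\item If $J_\pp=\pp S_\pp$ for every such prime, then $I=K$ is the ideal of $\KK_{set}$, which is non-empty of pure codimension 2.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $h\in K$, then Theorem \ref{division}(2) applies to $\theta=h\,d\omega$ and gives $h\in I$.

(2) By (1) we have $I=K$. By Remark \ref{proper}, $S/K$ has at least one associated prime. Let $\pp$ be any of them. It contains $J$, and it has height 2 by Theorem \ref{division}(1) applied to $\theta=d\omega$. Thus
\[
\pp S_\pp=J_\pp\subseteq K_\pp\subseteq\pp S_\pp,
\]
so $K$ is the intersection of these primes. Moreover $K_\pp=(\pp S_\pp:C_\pp)$ is a proper ideal, so $C\not\subseteq\pp$. This means that the Kupka points are dense in the variety of $\pp$. Hence $\KK$ is non-empty, reduced, of pure codimension 2 and contained in $\KK_{set}$. The opposite inclusion holds because, by the definition of $K$, its elements vanish at every Kupka point.
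\end{proof}

\begin{remark}
The hypothesis of (1) holds when $\sing(\omega)$ is reduced. It also holds when $\codim(\sing(d\omega))\geq3$: in that case some $B_{ij}$ is a unit in $S_\pp$, and \eqref{frobenius} gives $J_\pp=(A_i,A_j)_\pp$. So $I=K$ on both of the sets of generic foliations $\UU'$ and $\UU''$ of \cite[Remark 4.11]{mmq}. Some hypothesis is necessary, since a foliation with $I\neq K$ is computed in \cite[Example 4.13]{mmq}.
\end{remark}

For completeness, we end with the second theorem announced in the introduction of \cite{mmq}, in its full form \cite[Theorem 4.12 and Corollary 4.20]{mmq}. Let $\UU$ be the set of foliations such that $I_\pp=S_\pp$ for every point $\pp$ of $\PP^n$ outside $\KK$, and let $L=(J:K^\infty)$. For the first assertion below we argue as in \cite{mmq}.

\begin{proposition}
A foliation $\omega$ belongs to $\UU$ if and only if $\sqrt I=\sqrt K$. For such a foliation, if $\KK\cap\sing(d\omega)=\emptyset$ then $I/J$ and $S/L$ have the same Hilbert polynomial, and if $K+C=S$ then $I/J\cong S/L$.
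\end{proposition}

\begin{proof}
The ideals $I\subseteq K$ are homogeneous and proper. The condition $\omega\in\UU$ says that they have the same zeros in $\PP^n$, which is equivalent to $\sqrt I=\sqrt K$.

Suppose that $\omega\in\UU$ and $\KK\cap\sing(d\omega)=\emptyset$. At each point $\pp$ of $\PP^n$ we have $C_\pp=S_\pp$ or $K_\pp=S_\pp$. In the first case $J_\pp=I_\pp=K_\pp$ and $L_\pp=S_\pp$. In the second case $I_\pp=S_\pp$ and $L_\pp=J_\pp$. So the natural map $I/J\to S/L$ is an isomorphism at every point of $\PP^n$, and the Hilbert polynomials agree.

Finally, if $K+C=S$ then $C=S$, because both ideals are homogeneous and $K$ is proper. Then $J=I=K$ and $L=S$, so both modules are zero.
\end{proof}

\end{document}
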